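\documentclass[a4paper,10pt]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{}{,}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\CR}{\operatorname{CR}}

\title{Dimension-Free Covering Rates of Multiplier-$t$ Simultaneous Confidence Bands}
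\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article gives a finite sample theory for simultaneous confidence bands (SCBs) computed by the Rademacher multiplier-$t$ bootstrap. For $N$ Gaussian observations we prove that multiplying the self-normalised critical value by $e^{K/N}$ yields a covering rate of at least $1-\alpha$, for every index set and every covariance function. The constant $K$ depends on $\alpha$ alone, and the order $1/N$ of the correction is optimal. Without the correction, the error in the covering rate is at most $Cm^2/N$, where $m$ is the expected supremum of the standardised noise. For $p$ arbitrarily correlated coordinates the error is therefore $O(\log(2p)/N)$, and the range $\log p=o(N)$ is sharp. No smoothness or non-degeneracy is assumed, and the proof does not use a central limit theorem.

The lower bounds on the covering rate carry over to bands on an interval built from the Gaussian kinematic formula with an estimated Lipschitz-Killing curvature. We also bound the undercoverage for symmetric non-Gaussian noise. Finally, we show that every other i.i.d.\ multiplier with four moments can fail completely once $\log p$ is of larger order than $\sqrt N$.
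\end{abstract}

\tableofcontents

\section{Introduction}
In functional data analysis and in imaging, a few dozen curves or images are often used for inference at a very large number of locations. A simultaneous confidence band (SCB) for the mean then requires a quantile of the supremum of a $t$-process whose correlation structure is unknown. At a single location, Student's distribution accounts exactly for the unknown variance, at a relative cost of order $1/N$. It is natural to ask whether a whole unknown covariance function can be accounted for at a cost of the same order, however large the domain is.

\citet{TS} proposed two methods aimed at small samples. One uses the Gaussian kinematic formula for $t$-processes (tGKF), see \citet{AT}. They bound its limiting error in the covering rate under a functional central limit theorem (CLT) together with smoothness and non-degeneracy conditions. The other is a studentised multiplier bootstrap of the residuals, called the multiplier-$t$ bootstrap. In one of their Gaussian models with $N=10$ the true quantile is $4.118$. The average estimate is $4.100$ with Rademacher multipliers, but only $3.428$ with Gaussian multipliers. They left the analysis of this bootstrap, and of the role of the multiplier, as an open problem. The Rademacher version has since been used in neuroimaging \citep{Bowring}.

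Most of the available theory passes through a Gaussian approximation or an Edgeworth expansion. For a fixed process this is the approach of \citet{Degras}, and for a growing number $p$ of coordinates it goes back to \citet{CCK}. Rates close to $N^{-1/2}$ without restrictions on the covariance were recently proved by \citet{LM} and \citet{CCKK26}. For symmetric data and the unstudentised Rademacher bootstrap, \citet{CCKK22} obtain an error of order $(\log^3(pN)/N)^{1/2}$. Second order results are due to \citet{Koike} and, for self-normalised sums, to \citet{Das}. The latter proves an error of order $\log^3(pN)/N$ for a wild bootstrap, and the square of this for a two-run variant, under two-sided eigenvalue bounds and Cram\'er conditions. The second order results allow skewed data, which we do not treat. All three of these displayed rates, however, tend to zero only if $\log p=o(N^{1/3})$, and eigenvalue bounds exclude densely sampled smooth functions.

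A second line of work uses the invariance of the noise. \citet{ABR} construct finite sample confidence regions in any dimension from sign-flipped residuals, by lowering the level and adding a remainder term to the threshold. \citet{Zinovev} also studies thresholds computed from sign-flipped residuals, and obtains the correct asymptotic level for the maximum norm when $\log p=o(N^{1/3})$.

Our main contribution is Theorem \ref{thm:main}, which answers the question of the first paragraph for Gaussian noise. After a relative correction of order $1/N$ on the self-normalised scale, the Rademacher multiplier-$t$ band is valid for every $N$, every domain and every covariance function. The correction does not depend on the dimension, not even logarithmically. The bootstrap critical value also agrees, to the same relative order, with an exact critical value that could be computed only if the mean were known. The uncorrected band has an error of order $m^2/N$ in its covering rate, where $m$ is the expected supremum of the standardised noise. To our knowledge these are the first second order guarantees for a studentised bootstrap band which hold uniformly over all covariance functions.

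Two further results describe the scope of the phenomenon. Theorem \ref{thm:sym} treats symmetric non-Gaussian noise, and shows for sub-Gaussian coordinates that the undercoverage still vanishes if $\log p=o(N)$. Theorem \ref{thm:sharp} shows that this range and the order of the correction are optimal for the method. It also singles out the Rademacher multiplier: the others already fail just beyond $\log p\asymp\sqrt N$.

The proof of Theorem \ref{thm:main} is geometric. As in \citet{Hotelling}, \citet{TW} and the rotation tests of \citet{Langsrud}, we view the normalised data as a subset of a sphere, so that tail probabilities become volumes of tubes. The residuals are the radial projection of this set to a random equator. We compare the tubes around the two sets without evaluating either volume. The tools are the Brunn--Minkowski inequality, an upcrossing argument in the manner of Rice's formula, and spherical harmonics, which we use in a similar way to \citet{KR}. Our constants are not optimised. The theorem determines the order of the correction, but does not supply a value of $K$ meant for numerical use.

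\paragraph{Organisation of the Article}
Section \ref{sec:SCB} introduces the model and the bands. The results for Gaussian noise, including the consequence for the tGKF, are stated in Section \ref{sec:Gauss}. Section \ref{sec:Sym} deals with symmetric noise, and Section \ref{sec:Sharp} with sharpness and other multipliers. All proofs are in the appendix.

\section{Simultaneous Confidence Bands}\label{sec:SCB}
\subsection{Functional Signal-Plus-Noise Model}
We observe
\begin{equation}\label{eq:model}
 Y_n(s)=\mu(s)+\sigma(s)Z_n(s),\qquad s\in\cS,\quad n=1,\dots,N,\quad N\ge2,
\end{equation}
where $\sigma>0$ and $Z_1,\dots,Z_N$ are independent copies of a process $Z$ with mean zero and variance one. The functions $\mu$ and $\sigma$ and the law of $Z$ are unknown. The index set $\cS$ is any finite or countable set. Continuous processes on a separable metric space are included by passing to a countable dense subset. We fix $\alpha\in(0,1/2)$ throughout.

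Write $\Sph^{N-1}$ for the unit sphere of $\R^N$ and $|\cdot|$ for the Euclidean norm. Let $x_0=N^{-1/2}(1,\dots,1)$, and let $P$ be the orthogonal projection onto $x_0^\perp$. With $\bZ(s)=(Z_1(s),\dots,Z_N(s))$, define
\[
 y(s)=\frac{\bZ(s)}{|\bZ(s)|},\qquad r(s)=\frac{P\bZ(s)}{|P\bZ(s)|},
\]
where $0/0=0$. The vector $r(s)$ consists of the normalised residuals and is observable, whereas $y(s)$ is not. If $\hat\mu_N$ and $\hat\sigma_N$ are the pointwise sample mean and standard deviation, then
\[
 \sqrt N\,\frac{\hat\mu_N(s)-\mu(s)}{\hat\sigma_N(s)}=h\big(\ip{x_0}{y(s)}\big),\qquad h(v)=\frac{\sqrt{N-1}\,v}{\sqrt{1-v^2}}.
\]
We put $h(v)=\infty$ for $v\ge1$. A critical value $v$ on the self-normalised scale defines the band
\begin{equation}\label{eq:SCB}
 SCB(s,v)=\Big[\hat\mu_N(s)-h(v)\tfrac{\hat\sigma_N(s)}{\sqrt N},\ \hat\mu_N(s)+h(v)\tfrac{\hat\sigma_N(s)}{\sqrt N}\Big],
\end{equation}
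which is the whole line if $v\ge1$. It fails to cover $\mu$ exactly when $\sup_s|\ip{x_0}{y(s)}|>v$. For a possibly random $v$ we denote the covering rate by
\[
 \CR(v)=\Prb\big(\mu(s)\in SCB(s,v)\text{ for all }s\in\cS\big).
\]

\subsection{Estimation of the Quantile Using the Multiplier-$t$ Bootstrap}
Let $g_1,\dots,g_N$ be i.i.d.\ multipliers with mean zero and variance one, independent of the data. The supremum of the absolute $t$-statistics of the weighted residuals $g_nr_n(s)$ is $h(B)$, where
\begin{equation}\label{eq:Bgeneral}
 B=\sup_{s\in\cS}\frac{|\sum_ng_nr_n(s)|}{\big(N\sum_ng_n^2r_n(s)^2\big)^{1/2}}.
\end{equation}
In \citet{TS} the bootstrap standard deviation is written in terms of the weighted observations. We use the weighted residuals, so that the band is equivariant under shifts of $\mu$.

For Rademacher multipliers \eqref{eq:Bgeneral} reduces to
\begin{equation}\label{eq:B}
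 B=\sup_{s\in\cS}|\ip{w}{r(s)}|,
\end{equation}
with $w$ uniform on $\{\pm N^{-1/2}\}^N$. We speak of \emph{spherical multipliers} if $B$ is defined by \eqref{eq:B} with $w$ uniform on $\Sph^{N-1}$.

\begin{definition}
Let $\Prb^*$ denote probability over the multipliers, given the data. The \emph{bootstrap critical value} is
\[
 \hat u=\inf\{v:\Prb^*(B>v)\le\alpha\}.
\]
The \emph{ideal critical value} $u$ is defined in the same way from $\sup_s|\ip{w}{y(s)}|$, with $w$ uniform on $\Sph^{N-1}$.
\end{definition}

The ideal critical value is that of the rotation test at the true mean. For Gaussian noise it satisfies $\CR(u)\ge1-\alpha$, with equality if $\cS$ is finite. It cannot be computed without knowing $\mu$.

\section{Covering Rates for Gaussian Processes}\label{sec:Gauss}
\subsection{SCBs from the Multiplier-$t$ Bootstrap}

\begin{theorem}[Dimension-Free Covering Rates]\label{thm:main}
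There are finite constants $K_\alpha$ and $C_\alpha$, depending only on $\alpha$, such that the following holds for every $N\ge2$, every $\cS$ and every Gaussian process $Z$ in model \eqref{eq:model}. Let $\hat u$ be computed from Rademacher or spherical multipliers.
\begin{enumerate}
\item[(i)] The corrected band is valid:
\[
 \CR\big(e^{K_\alpha/N}\hat u\big)\ge1-\alpha.
\]
\item[(ii)] For $1\le k\le N$,
\[
 \Prb\big(e^{-k/N}\le\hat u/u\le e^{k/N}\big)\ge1-C_\alpha/k^2.
\]
\item[(iii)] With $m=\EE\big[\sup_s|Z(s)|\big]$, we have for every $K\in\R$, and in particular for $K=0$,
\[
 \big|\CR\big(e^{K/N}\hat u\big)-(1-\alpha)\big|\le C_\alpha(1+|K|)\frac{m^2}{N}.
\]
\end{enumerate}
\end{theorem}

Parts (i) and (ii) impose no condition on the size of $\cS$, and even allow $m=\infty$. In part (iii), every continuous Gaussian process on a compact metric space has $m<\infty$, so the error is $O(1/N)$ however rough the paths are. For finite index sets the bound $m^2\le2\log(2p)$ gives the following.

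\begin{corollary}
If $Z$ is Gaussian and $\cS$ has $p$ elements, then $|\CR(\hat u)-(1-\alpha)|\le2C_\alpha\log(2p)/N$ for every correlation matrix.
\end{corollary}

\begin{remark}
Linear smoothing of Gaussian data on a fixed grid gives Gaussian data. Hence Theorem \ref{thm:main} applies to scale space surfaces, with no lower bound on the bandwidth. A contrast in a Gaussian linear model with $N-1$ residual degrees of freedom reduces to \eqref{eq:model} by an orthogonal change of basis. With spherical multipliers this covers, for example, two samples with a common covariance function.
\end{remark}

\subsection{SCBs from the tGKF}
Let $\cS=[0,1]$ and $N\ge3$, and let $Z$ be Gaussian with $\cC^1$-sample paths. The residual based estimator of the first Lipschitz-Killing curvature is the length $\hat L_1=\int_0^1|r'(s)|\,ds$. The tGKF band of \citet{TS} is \eqref{eq:SCB} with $v=\hat u_{\rm GKF}=h^{-1}(q)$, where $q>0$ solves
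\begin{equation}\label{eq:GKF}
 \Prb(t_{N-1}>q)+\frac{\hat L_1}{2\pi}\Big(1+\frac{q^2}{N-1}\Big)^{-(N-2)/2}=\frac\alpha2.
\end{equation}

\begin{corollary}\label{cor:GKF}
In this setting $\CR(e^{K_\alpha/N}\hat u_{\rm GKF})\ge1-\alpha$ and $\CR(\hat u_{\rm GKF})\ge1-\alpha-C_\alpha m^2/N$.
\end{corollary}

These bounds include the effect of estimating the curvature from the same sample. They hold at every level $\alpha<1/2$ and need neither second derivatives nor non-degeneracy.

\section{Covering Rates for Symmetric Non-Gaussian Processes}\label{sec:Sym}
Without rotation invariance we obtain a one-sided bound of first order. It is expressed through
\[
 b=\inf_{s}\EE\big[\min\{Z(s)^2,1\}\big],\qquad V=\max\Big\{1,\sup_s\frac{|\bZ(s)|^2}{N}\Big\},\qquad \Gamma=\EE\Big[V\sup_s|\ip{x_0}{\bZ(s)}|\Big].
\]

\begin{theorem}[Symmetric Noise]\label{thm:sym}
Assume that the processes $Z$ and $-Z$ have the same law, that $b>0$, and that $\gamma=\Gamma/(b^{3/2}\sqrt N)\le1$. Then for Rademacher multipliers
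\[
 \CR(\hat u)\ge1-\alpha-C\gamma\log(e/\gamma),
\]
where $C$ is an absolute constant.
\end{theorem}

\begin{remark}
If $Z$ satisfies the CLT in $\cC(\cS)$ and $\EE[\|Z\|_\infty^4]<\infty$, then $b>0$ and $\Gamma$ is bounded in $N$. The undercoverage is then $O(N^{-1/2}\log N)$. If $Z$ has $p$ uniformly sub-Gaussian coordinates and $\log p\le N$, then $b^{-1}$ is bounded, and so is $\EE[V^2]$ by Bernstein's inequality. Thus $\gamma=O(\sqrt{\log(2p)/N})$, and the undercoverage vanishes for $\log p=o(N)$ under arbitrary dependence.
\end{remark}

\section{Sharpness and the Choice of the Multiplier}\label{sec:Sharp}

\begin{theorem}\label{thm:sharp}
Let $Z$ consist of $p=p_N$ independent $\cN(0,1)$ coordinates, and fix $K\in\R$.
\begin{enumerate}
\item[(i)] Assume $(\log p)/N\to d\in(0,\infty)$. Put $\Lambda=\exp\big(d-(e^{2d}-1)W^2/2\big)$ with $W\sim\cN(0,1)$, and let $\lambda_d$ solve $\EE[e^{-\lambda_d\Lambda}]=1-\alpha$. Then for Rademacher multipliers
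\[
 \CR\big(e^{K/N}\hat u\big)\to\exp\big(-\lambda_d\,e^{-K(e^{2d}-1)}\big).
\]
For $K=0$ this limit is smaller than $1-\alpha$, and it tends to zero as $d\to\infty$.
\item[(ii)] Assume $(\log p)/\sqrt N\to\infty$ and $\log p\le N^{2/3}$. If the multipliers in \eqref{eq:Bgeneral} have a finite fourth moment and are not Rademacher, then $\CR(e^{K/N}\hat u)\to0$.
\end{enumerate}
\end{theorem}

By part (i), the factor $e^{K_\alpha/N}$ in Theorem \ref{thm:main} cannot be replaced by $1+o(1/N)$, and the uncorrected band is not valid in any range larger than $\log p=o(N)$. We do not claim that the power of $m$ in Theorem \ref{thm:main}(iii) is optimal when $m^2$ is much smaller than $N$.

The reason for part (ii) is that the weighted residuals have approximate kurtosis $3\EE[g_1^4]$. This exceeds the Gaussian value unless $|g_1|=1$, and excess kurtosis shortens the tails of a $t$-statistic. The bootstrap quantile is therefore too small, in agreement with the simulations of \citet{TS}.

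\appendix
\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main}}
In this proof $c,C>0$ depend only on $\alpha$ and may change from line to line. We write $\zeta$ for a coordinate of a uniform point on $\Sph^{N-2}$, so that $\EE[\zeta^4]\le CN^{-2}$ and $\EE[\zeta^6]\le CN^{-3}$. Both kinds of multiplier vector $w$ have exchangeable coordinates and satisfy
\begin{equation}\label{eq:subG}
 \Prb\big(|\ip{w}{v}|>z\big)\le2e^{-Nz^2/2}\qquad\text{for }v\in\Sph^{N-1},\ z>0.
\end{equation}

\subsubsection{Reduction to a Problem on the Sphere}
Almost surely $\hat u\ge1/(2N)$ and $u\ge1/(2\sqrt N)$. Indeed, a Rademacher sum is at least as large in modulus as its largest coefficient with probability at least $1/2$. Also, the modulus of a coordinate of a uniform point on $\Sph^{N-1}$ has median at least $1/(2\sqrt N)$. By enlarging $K_\alpha$ and $C_\alpha$ we may therefore assume $N\ge N_0(\alpha)$ for any chosen $N_0(\alpha)$.

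We may also assume that $\cS$ is finite. Along finite sets increasing to $\cS$, the quantities $\hat u$, $u$ and $\sup_s|\ip{x_0}{y(s)}|$ increase to their values for $\cS$. Fatou's lemma then transfers (i), (ii) and the lower bound on $\CR$ in (iii). The upper bound in (iii) follows from the reverse Fatou lemma, applied with $K+1$ on the finite sets, because $\hat u>0$.

The law of the $\R^N$-valued process $\bZ$ is invariant under orthogonal maps. We replace $\bZ$ by $O^T\bZ$, where $O$ is an independent Haar distributed orthogonal matrix, and condition on $\bZ$. Thus $M=\{\pm y(s):s\in\cS\}$ is a fixed finite subset of $\Sph^{N-1}$, the number $u$ is fixed, and only $O$ is random. Put $x=Ox_0$ and
\[
 f(v)=\max_{y\in M}\ip{v}{y},\qquad f_x(\vartheta)=\max_{y\in M}\frac{\ip{\vartheta}{y}}{\sqrt{1-\ip{x}{y}^2}}\quad\text{for }\vartheta\perp x.
\]
Decompose $w=\rho x_0+\sqrt{1-\rho^2}\,\theta$ with a unit vector $\theta\perp x_0$, chosen uniformly if $|\rho|=1$. Then $B=\sqrt{1-\rho^2}\,f_x(O\theta)$, and hence
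\begin{equation}\label{eq:sandwich}
 \sqrt{1-\rho^2}\,f(O\theta)\le B\le f_x(O\theta).
\end{equation}
We work on a logarithmic scale, with the notation
\[
 u_k=ue^{k/N},\qquad L=N\log\frac{f(x)}{u},\qquad J=N\log\frac{\hat u}{u},\qquad F(k)=\Prb(L>k),\qquad t=u\sqrt N\ge\tfrac12.
\]
The function $F$ is continuous and $F(0)=\alpha$. The band with critical value $e^{K/N}\hat u$ fails exactly when $L>J+K$.

The plan is to show that $J$ is bounded in probability uniformly in $M$, and then that $J$ and $L$ are only weakly coupled.

\subsubsection{Regularity of Tube Volumes}
Let $E$ be a standard exponential variable and put $G(k)=\EE[F(k+E)]$.

\begin{lemma}\label{lem:reg}
The following inequalities hold.
\begin{enumerate}
\item[(i)] For $k\ge0$, both $F(-k)-\alpha$ and $\alpha-F(k)$ are at least $c\min\{1,kt/N\}$.
\item[(ii)] For $k\in\R$, $G(k-8)\ge\min\{F(k),3/4\}$.
\item[(iii)] For $1\le k\le2N$, $F(k)-F(k+1)\le C(\alpha-F(9))$.
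\end{enumerate}
\end{lemma}

\begin{proof}
(i) By L\'evy's isoperimetric inequality, caps have the smallest neighbourhoods among sets of a given measure. So if a subset of the sphere has normalised measure in $[\alpha/2,\alpha]$, the measure of its $\delta$-neighbourhood is larger by at least $c\min\{1,\sqrt N\delta\}$. The function $f$ is $1$-Lipschitz. The first claim follows by taking the set $\{f>u\}$ and $\delta=u-u_{-k}\ge\frac u2\min\{1,k/N\}$. The second is clear if $F(k)<\alpha/2$. Otherwise take the set $\{f>u_k\}$ and $\delta=u_k-u\ge uk/N$.

(ii) Let $\Phi(v)$ be the fraction of the unit ball of $\R^N$ on which $f\le v$. The set $\{(z,v):|z|\le1,\ f(z)\le v\}$ is convex, so $\Phi$ is log-concave by the Brunn--Minkowski inequality. With $E$ independent of $x$, the point $e^{-E/N}x$ is uniform in the ball, which gives $G(k)=1-\Phi(u_k)$. From the definition of $G$,
\[
 D(k):=F(k)-G(k)=-G'(k)=u_k\Phi'(u_k)/N.
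\]
As $\Phi'/\Phi$ is non-increasing and $\Phi\le1$, we obtain
\begin{equation}\label{eq:mono}
 D(k)\le\frac{e^{(k-j)/N}}{1-G(j)}\,D(j)\qquad\text{for }j\le k.
\end{equation}
Suppose $G(k-8)\le3/4$. For $N\ge12$ it follows that $D(k)\le8D(j)$ for all $j\in[k-8,k]$. Integration over $j$ gives $D(k)\le G(k-8)-G(k)$, that is, $F(k)\le G(k-8)$.

(iii) We have $D(k)=\EE[F(k)-F(k+E)]\ge e^{-1}(F(k)-F(k+1))$. For $j\in[0,1]$ we have $G(j)\le\alpha$. Integrating \eqref{eq:mono} over these $j$ and using (ii) gives $D(k)\le2e^2(G(0)-G(1))\le2e^2(\alpha-F(9))$.
\end{proof}

\subsubsection{Comparison of the Bootstrap and the Ideal Critical Value}
The next lemma says that the randomly rotated multipliers measure any symmetric set to within $O(1/N)$.

\begin{lemma}\label{lem:var}
For each $\rho$ let $A_\rho=-A_\rho$ be a Borel subset of $\Sph^{N-1}$, depending measurably on $\rho$ and not on $O$. Then $H=\Prb^*(O\theta\in A_\rho)$ satisfies $\var[H]\le C/N^2$.
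\end{lemma}

\begin{proof}
Let $w'$ be an independent copy of $w$, with components $\rho',\theta'$. Let $\Pi_j$ be the projection onto the spherical harmonics of degree $j$, and $Q_j$ the corresponding Gegenbauer polynomial with $Q_j(1)=1$. The Funk--Hecke formula \citep[Chapter 3]{Groemer} gives
\[
 \var[H]=\EE\sum_{j=2,4,\dots}\ip{\Pi_j\one_{A_\rho}}{\Pi_j\one_{A_{\rho'}}}_{L^2}\,Q_j\big(\ip{\theta}{\theta'}\big).
\]
Odd degrees vanish by symmetry. The absolute values of the $L^2$ inner products sum to at most one.

By exchangeability, $\EE[\theta\theta^T\mid\rho]=P/(N-1)$. Since $Q_2(a)=(Na^2-1)/(N-1)$, this yields
\[
 \EE\big[Q_2(\ip{\theta}{\theta'})\mid\rho,\rho'\big]=(N-1)^{-2}.
\]
For $j\ge4$, Laplace's formula $Q_j(a)=\EE[(a+i\sqrt{1-a^2}\,\zeta)^j]$ shows that $|Q_j(a)|\le\EE[(a^2+\zeta^2)^2]$. Finally,
\[
 |\ip{\theta}{\theta'}|\le2\big(|\ip{w}{w'}|+|\rho|+|\rho'|\big),
\]
as one sees by treating the case $|\rho|,|\rho'|\le1/2$ and its complement separately. Hence $\EE[\ip{\theta}{\theta'}^4]\le C/N^2$ by \eqref{eq:subG}.
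\end{proof}

We next control the effect of renormalising the residuals, which replaces $f$ by $f_x$.

\begin{lemma}\label{lem:rice}
Let $(\vartheta,x)$ be a uniformly distributed orthonormal pair. If $9\le k\le N/4$ and $u_{3k}\le1$, then
\[
 \Prb\big(f(\vartheta)\le u_k,\ f_x(\vartheta)>u_{2k}\big)\le C\,\frac{\alpha-F(k)}{k^2}.
\]
\end{lemma}

\begin{proof}
Put $v=u_k$, $v_1=u_{2k}\le1.3v$ and $\varsigma=\sqrt{1-v_1^2}>0$. Since $v_1^2-v^2\le u_{3k}^2-v_1^2\le\varsigma^2$, we have $1-v^2\le2\varsigma^2$. We follow $f$ along the great circle $\gamma(\psi)=\vartheta\cos\psi+x\sin\psi$.

\emph{Step 1: the event forces $f\circ\gamma$ above a parabola.} Suppose the event occurs. At the cost of a factor two for the sign of $x$, we may assume that there are $y\in M$ and $\phi\in[0,\pi/2)$ with $\ip{x}{y}=\sin\phi$ and $\ip{\vartheta}{y}>v_1\cos\phi$. Choose $\psi\in[0,\pi/2)$ with $\tan\psi=v_1\min\{\tan\phi,2/\varsigma\}$. Then $\sin\psi\le2v_1$ and
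\begin{equation}\label{eq:ellipse}
 f(\gamma(\psi))^2\ge(v_1\cos\phi\cos\psi+\sin\phi\sin\psi)^2\ge v_1^2+\tfrac34\varsigma^2\sin^2\psi.
\end{equation}
Indeed, if $\tan\phi\le2/\varsigma$, the middle expression equals $v_1^2\cos^2\psi+\sin^2\psi=v_1^2+\varsigma^2\sin^2\psi$. Otherwise $\cos\phi+(2/\varsigma)\sin\phi\ge2/\varsigma$, so the middle expression is at least $\sin^2\psi=4v_1^2/(1+3v_1^2)$. In that case this number equals the right side of \eqref{eq:ellipse}.

Now use $\sqrt{1+z}\ge1+z/3$ on $[0,3]$ and $\sin\psi\ge2\psi/\pi$. For $\tau=\varsigma\psi\in[0,5v]$ we obtain
\[
 f(\gamma(\tau/\varsigma))\ge v_1+\frac{\tau^2}{16v}\ge v+\frac{kv}{N}+\frac{\tau^2}{16v}.
\]
Define $\delta=v/N$, $\lambda=\frac14\sqrt{k/N}$ and
\[
 \beta(\tau)=v+\lambda\tau+\frac{\tau^2}{32v},\qquad \chi(\tau)=f(\gamma(\tau/\varsigma))-\beta(\tau).
\]
The arithmetic-geometric mean inequality gives $\lambda\tau\le(k-1)v/N+\tau^2/(32v)$. Thus $\chi(0)\le0$, while $\chi\ge\delta$ somewhere in $[0,5v]$. As $\chi$ is Lipschitz, this implies
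\begin{equation}\label{eq:cross}
 1\le\frac1\delta\int_0^{5v}\one\{0<\chi(\tau)<\delta\}\,\chi'(\tau)_+\,d\tau.
\end{equation}

\emph{Step 2: the expectation of the right side of \eqref{eq:cross}.} For fixed $\psi$, the pair $(\gamma(\psi),\gamma'(\psi))$ is again a uniform orthonormal pair. Almost surely the maximum defining $f(\gamma(\psi))$ is attained at a single $y\in M$. Then
\[
 (f\circ\gamma)'(\psi)=\ip{\gamma'(\psi)}{y}=\sqrt{1-f(\gamma(\psi))^2}\,\zeta,
\]
with $\zeta$ independent of $\gamma(\psi)$. On $\{\chi(\tau)>0\}$ we have $f>v$, and therefore
\[
 \chi'(\tau)_+\le\big(\sqrt2\,\zeta-\lambda-\tau/(16v)\big)_+.
\]
On $[0,5v]$ we have $v\le\beta\le3v$. So $\beta(\tau)=u_j$ for some $j\in[k,2N]$, and $\beta(\tau)+\delta\le u_{j+1}$. Lemma \ref{lem:reg}(iii) gives $\Prb(0<\chi(\tau)<\delta)\le C(\alpha-F(k))$. After integration over $\tau$, the expectation is at most
\[
 CN(\alpha-F(k))\,\EE\big[(\sqrt2\,\zeta-\lambda)_+^2\big]\le CN(\alpha-F(k))\frac{\EE[\zeta^6]}{\lambda^4}\le C\,\frac{\alpha-F(k)}{k^2}.\qedhere
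\]
\end{proof}

\begin{proposition}\label{prop:J}
We have
\begin{align}
 \Prb(J<-k)&\le\frac{C}{k^2t^2}+\frac{C}{N^2}&&\text{for }k\ge20,\label{eq:lower}\\
 \Prb(|J|>k)&\le\frac{C}{k^2}&&\text{for }1\le k\le4N.\label{eq:both}
\end{align}
\end{proposition}

\begin{proof}
\emph{Lower tail.} If $J<-k$, then by \eqref{eq:sandwich}
\[
 H:=\Prb^*\big(\sqrt{1-\rho^2}\,f(O\theta)>u_{-k}\big)\le\alpha.
\]
We have $\EE[H]=\EE[F(X-k)]$ with $X=-\frac N2\log(1-\rho^2)$. For $0\le j\le\sqrt N$, inequality \eqref{eq:subG} gives
\[
 \Prb(X>j)\le2\exp\big(-\tfrac N2(1-e^{-2j/N})\big)\le2e^{-j+j^2/N}\le e^{2-j}.
\]
So $\min\{X,\sqrt N\}$ is stochastically smaller than $E+2$. Lemma \ref{lem:reg}(ii) and (i) now yield, for $k\ge20$ and $N\ge N_0$,
\[
 \EE[H]\ge G(2-k)-e^{2-\sqrt N}\ge\min\{F(10-k),\tfrac34\}-e^{2-\sqrt N}\ge\alpha+c\min\{1,kt/N\}.
\]
Chebyshev's inequality and Lemma \ref{lem:var} prove \eqref{eq:lower}.

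\emph{Upper tail.} Let $9\le k\le N/4$. If $u_{3k}>1$, then $J\le3k$ because $\hat u\le1$. Assume therefore $u_{3k}\le1$. By \eqref{eq:sandwich}, the event $J>3k$ implies $H_0+H_1>\alpha$, where
\[
 H_0=\Prb^*\big(f(O\theta)>u_k\big),\qquad H_1=\Prb^*\big(f(O\theta)\le u_k,\ f_x(O\theta)>u_{2k}\big).
\]
Put $\Delta=\alpha-F(k)$, which is at least $ck/N$ by Lemma \ref{lem:reg}(i). Since $\EE[H_0]=F(k)$, either $H_0-\EE[H_0]>\Delta/2$ or $H_1>\Delta/2$. The first event has probability at most $C/k^2$ by Lemma \ref{lem:var}. The second has probability at most $C/k^2$ by Lemma \ref{lem:rice} and Markov's inequality. Together with \eqref{eq:lower} and monotonicity in $k$, this proves \eqref{eq:both} after enlarging $C$.
\end{proof}

\subsubsection{Decoupling the Critical Value from the Statistic}
Proposition \ref{prop:J} alone is not sufficient, since the large values of $|J|$ might occur precisely when $L$ is close to the threshold. The following lemma excludes this.

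\begin{lemma}\label{lem:flow}
If $u\le1/4$, $0\le k\le N/10$ and $K\in\R$, then
\begin{align*}
 \Prb(J+K<L\le k)&\le C\,\EE\big[\min\{1,u^2(k+1-K-J)_+\}\big],\\
 \Prb(k<L\le J+K)&\le C\,\EE\big[\min\{1,u^2(J+K-k+1)_+\}\big].
\end{align*}
\end{lemma}

\begin{proof}
\emph{Step 1: polar coordinates.} For fixed $y\in M$ write $x=y\cos\phi+\xi\sin\phi$, with a unit vector $\xi\perp y$ and $\phi\in(0,\pi)$. Write also $O=R_\phi O_0$, where $R_\phi$ is the rotation by $\phi$ in the plane of $y$ and $\xi$, so that $O_0x_0=y$. Under Haar measure $\phi$, $\xi$ and $O_0$ are independent, and $z=\cos\phi$ has density proportional to $(1-z^2)^{(N-3)/2}$. The point $y$ attains the maximum in $f(x)$ if and only if
\[
 \cot\phi\ge\frac{\ip{\xi}{y'}}{1-\ip{y}{y'}}\qquad\text{for all }y'\in M\setminus\{y\}.
\]
Now let $y$ be the maximiser, and condition on $(y,\xi,O_0)$. Then $L$ has a density proportional to $u_\ell(1-u_\ell^2)^{(N-3)/2}$ on a set of the form $\{\ell:\ell\ge\ell_0,\ u_\ell<1\}$, and $J=J(\ell)$ is a function of the value $\ell$ of $L$.

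Let $\omega=1/(40u^2)\le N/10$ and $I=[k-\omega,k+2\omega]\cap[\ell_0,\infty)$. For $\ell\in I$, the value $z=u_\ell$ satisfies $z^2\le2u^2\le1/8$. The logarithmic derivative of the density is then at most $Cu^2$ in modulus. So the density varies on $I$ by at most a constant factor.

\emph{Step 2: $J$ varies by at most one on $I$.} Let dots denote derivatives in $\phi$. The unit vector $\eta=y\sin\phi-\xi\cos\phi$ is the normalised projection of $y$ onto $x^\perp$. For $\vartheta=O\theta$ we have
\[
 \dot x=-\eta,\qquad\dot\vartheta=\ip{\vartheta}{\eta}\,x,\qquad|\ip{\vartheta}{\eta}|\le f_x(\vartheta).
\]
For any $y'\in M$ put $a=\ip{x}{y'}$ and $b=\ip{\vartheta}{y'}$. Then $|a|\le z$, $|b|\le f_x(\vartheta)$, $|\dot a|\le1$ and $|\dot b|\le zf_x(\vartheta)$. Hence
\[
 \Big|\frac{d}{d\phi}\frac{b}{\sqrt{1-a^2}}\Big|=\Big|\frac{\dot b}{\sqrt{1-a^2}}+\frac{ab\,\dot a}{(1-a^2)^{3/2}}\Big|\le3zf_x(\vartheta).
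\]
Since $|d\phi/d\ell|=z/(N\sqrt{1-z^2})$, it follows that $|dB/d\ell|\le8u^2B/N$ almost everywhere on $I$, for every value of the multiplier. Each $B$, and therefore also the quantile $\hat u$, changes on $I$ by a factor of at most $e^{24u^2\omega/N}\le e^{1/N}$.

\emph{Step 3: conclusion.} Consider the first event, and let $U=(k+1-K-J)_+$. On the part of the event where $L<k-\omega$ we have $u^2U\ge1/40$, so this part satisfies the bound.

Given $(y,\xi,O_0)$, the remaining part is empty unless $\ell_0\le k+\omega$, in which case $[k+\omega,k+2\omega]\subset I$. By Step 2, every $\ell$ in the remaining part satisfies $0\le k-\ell\le\min\{\omega,\inf_IU\}$. By Step 1 its conditional probability is at most
\[
 C\min\big\{1,\omega^{-1}\inf_IU\big\}\,\Prb\big(k+\omega\le L\le k+2\omega\mid y,\xi,O_0\big)\le C\,\EE\big[\min\{1,u^2U\}\mid y,\xi,O_0\big].
\]
This proves the first inequality. For the second take $U=(J+K-k+1)_+$, split the event at $L=k+\omega$, and use the same argument with $0\le\ell-k\le\min\{\omega,\inf_IU\}$.
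\end{proof}

\subsubsection{Completion of the Proof}
Part (ii) is \eqref{eq:both}.

For part (i) let $20\le k\le N/10$ and $K=2k+1$. We claim that
\begin{equation}\label{eq:loss}
 \Prb(J+K<L\le k)\le\frac{C}{kN}.
\end{equation}
If $u>1/4$, the left side is at most $\Prb(J<-k)$, and \eqref{eq:loss} follows from \eqref{eq:lower} with $t^2>N/16$. If $u\le1/4$, then Lemma \ref{lem:flow} and \eqref{eq:lower} bound the left side by
\[
 Cu^2\int_0^{1/u^2}\Prb(J<-k-j)\,dj\le\frac{Cu^2}{kt^2}+\frac{C}{N^2}\le\frac{C}{kN},
\]
because $u^2/t^2=1/N$. With Lemma \ref{lem:reg}(i) we obtain
\[
 \Prb(L>J+K)\le F(k)+\frac{C}{kN}\le\alpha-\frac{ck}{N}+\frac{C}{kN}.
\]
Choose $k=k(\alpha)\ge20$ with $ck^2\ge C$, and then $N_0\ge10k$. The right side is now at most $\alpha$ for every $M$, which proves (i).

For part (iii), apply Lemma \ref{lem:flow} with $k=0$, and then \eqref{eq:both}, recalling that $1/u^2\le4N$. For $u\le1/4$ this gives
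\[
 |\Prb(L>J+K)-\alpha|\le C\,\EE\big[\min\{1,u^2(|J|+|K|+1)\}\big]\le C(1+|K|)u^2.
\]
For $u>1/4$ the last bound holds trivially. It remains to remove the conditioning on $\bZ$ by showing that $\EE[u^2]\le Cm^2/N$.

Since $u\le1$, we may assume $m\le\sqrt N/4$. Note also that $m^2\ge2/\pi$. Let $A$ be the average of $\max_s|\ip{v}{\bZ(s)}|$ over $v\in\Sph^{N-1}$. Markov's inequality gives
\[
 u\le\frac{A}{\alpha\min_s|\bZ(s)|}.
\]
Each process $\ip{v}{\bZ(\cdot)}$ has the law of $Z$. By Jensen's inequality and the Gaussian Poincar\'e inequality, $\EE[A^2]\le\EE[\max_sZ(s)^2]\le m^2+1$. The inequality of \citet{Gordon} states that
\[
 \EE\big[\min_s|\bZ(s)|\big]\ge\EE\big[|\cN(0,I_N)|\big]-\EE\big[\max_sZ(s)\big],
\]
and the right side is at least $\sqrt{N-1}-m$. The minimum is a $1$-Lipschitz function of a standard Gaussian matrix, so its variance is at most one. Hence $\Prb(\min_s|\bZ(s)|<\sqrt N/2)\le C/N$. Altogether $\EE[u^2]\le Cm^2/N$.\qed

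\subsection{Proof of Corollary \ref{cor:GKF}}
The process $P\bZ$ has $\cC^1$-sample paths and uniformly bounded marginal densities in a space of dimension $N-1\ge2$. By Bulinskaya's lemma it almost surely has no zero on $[0,1]$. Thus $r$ is a $\cC^1$-curve in $\Sph^{N-1}$ of length $\hat L_1$. For such a curve, $w$ uniform on the sphere and $0<v<1$, the inequality of \citet{Naiman} reads
\[
 \Prb^*\Big(\sup_s\ip{w}{r(s)}\ge v\Big)\le\Prb^*(w_1\ge v)+\frac{\hat L_1}{2\pi}(1-v^2)^{(N-2)/2}.
\]
For $v=h^{-1}(q)$ this bound equals the left side of \eqref{eq:GKF}. Applying it to $r$ and $-r$ shows that $\hat u_{\rm GKF}$ is at least the critical value $\hat u$ for spherical multipliers. Theorem \ref{thm:main} gives both claims.\qed

\subsection{Proof of Theorem \ref{thm:sym}}
Let $\Omega_0$ be the event that $\inf_sN^{-1}\sum_n\min\{Z_n(s)^2,1\}\ge b/2$. The function $\min\{z^2,1\}$ is $2$-Lipschitz and vanishes at zero. Symmetrisation, the contraction principle \citep[Theorem 4.12]{LT} and Markov's inequality give $\Prb(\Omega_0^c)\le C\Gamma/(b\sqrt N)\le C\gamma$.

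Replace $Z_n$ by $\eta_nZ_n$ with independent Rademacher signs $\eta_n$, which does not change the law of the data. Condition on $\bZ$, and assume that $\Omega_0$ occurs. Let $M$ be the closure of $\{\pm y(s):s\in\cS\}$. For $\epsilon\in\{\pm1\}^N$ let $f(\epsilon)=\max_{y\in M}\ip{\epsilon}{y}$, with maximiser $y_\epsilon$. Below $\epsilon$ is uniform and independent of $\eta$. Put $\delta=4\log(e/\gamma)/\sqrt N$.

\emph{Step 1: anti-concentration.} We bound $Q=\sup_z\Prb_\epsilon(z\le f(\epsilon)\le z+\delta)$. Bounds of this type in terms of $\log p$ are due to \citet{OST} and \citet{CCKK22}, and are applied conditionally on the data by \citet{Zinovev}. Our version comes from an exchangeable pair argument of the kind used by \citet{SS}.

Let $H$ be the convex function which vanishes to the left of $z-\delta$ and has $H''=\one_{[z-\delta,z+2\delta]}$. Then $0\le H'\le3\delta$. Let $\epsilon^{(n)}$ be $\epsilon$ with its $n$-th sign reversed. Since $f(\epsilon^{(n)})\ge f(\epsilon)-2\epsilon_ny_{\epsilon,n}$, Taylor's formula gives
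\[
 \sum_n\big(H(f(\epsilon^{(n)}))-H(f(\epsilon))\big)\ge-2f(\epsilon)H'(f(\epsilon))+\tfrac12\one\{z\le f(\epsilon)\le z+\delta\}\sum_n\min\{y_{\epsilon,n}^2,\delta^2\}.
\]
The left side has mean zero. As $\delta^2\ge1/N$, we have $\min\{y_n(s)^2,\delta^2\}\ge\min\{Z_n(s)^2,1\}/(NV)$. So the last sum is at least $b/(2V)$. Using also $|\bZ(s)|^2\ge bN/2$, we obtain
\[
 Q\le\frac{24\,\delta V}{b}\,\EE_\epsilon[f(\epsilon)]\le\frac{C\delta V}{b^{3/2}}\,\EE_\epsilon\Big[\sup_s\frac{|\ip{\epsilon}{\bZ(s)}|}{\sqrt N}\Big].
\]
The variable $V$ is unchanged by sign flips. Hence $\EE[Q\one_{\Omega_0}]\le C\delta\Gamma b^{-3/2}\le C\gamma\log(e/\gamma)$.

\emph{Step 2: the effect of centring.} Write the multipliers as $g_n=\eta_n\epsilon_n$. The projection of a unit vector has norm at most one, so
\[
 \sqrt N\,B\ge\max_{y\in M}\Big(\ip{\epsilon}{y}-\frac{\ip{\epsilon}{\eta}\ip{\eta}{y}}{N}\Big)\ge f(\epsilon)-\frac{|\ip{\epsilon}{\eta}\ip{\eta}{y_\epsilon}|}{N}.
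\]
Let $\beta(\eta)$ be the $\Prb_\epsilon$-probability that the last fraction exceeds $\delta$. The vector $y_\epsilon$ does not depend on $\eta$. Hoeffding's inequality, applied to each of the two factors, therefore gives $\EE_\eta[\beta]\le4e^{-\delta\sqrt N/2}\le\gamma^2$. Thus $\Prb_\eta(\beta>\gamma)\le\gamma$.

If the band fails, then $f(\eta)>\sqrt N\hat u$, and so $\Prb_\epsilon(\sqrt NB\ge f(\eta))\le\alpha$. This implies
\[
 \Prb_\epsilon\big(f(\epsilon)\ge f(\eta)\big)\le\alpha+Q+\beta(\eta).
\]
Since $\eta$ and $\epsilon$ have the same law, the left side is at most $a$ with probability at most $a$, for every $a\ge0$. The conditional failure probability is thus at most $\alpha+Q+2\gamma$. Taking expectations and adding $\Prb(\Omega_0^c)$ finishes the proof.\qed

\subsection{Proof of Theorem \ref{thm:sharp}}
The vectors $y(s)$ are independent and uniform on $\Sph^{N-1}$, and the vectors $r(s)$ are independent and uniform on the unit sphere of $x_0^\perp$. Let $\pi_N(v)=\Prb(|\ip{x_0}{y(s)}|>v)$. Integration of the density of a coordinate gives
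\begin{equation}\label{eq:cap}
 \pi_N(v)=(1+o(1))\sqrt{\frac{2}{\pi N}}\;\frac{(1-v^2)^{(N-1)/2}}{v}
\end{equation}
whenever $v\sqrt N\to\infty$ and $v$ stays bounded away from one.

\medskip\noindent(i) For $\lambda>0$ define $v=v_N(\lambda)$ by $p\,\pi_N(v)=\lambda$. By \eqref{eq:cap}, $1-v^2\to e^{-2d}$. Decompose $w$ into $(\rho,\theta)$ as above. Then $\sqrt N\rho$ converges in law to $W$, and
\[
 \Prb(B\le v\mid w)=\Big(1-\pi_{N-1}\big(v/\sqrt{1-\rho^2}\big)\Big)^p.
\]
By \eqref{eq:cap}, uniformly for bounded $\sqrt N\rho$,
\[
 p\,\pi_{N-1}\big(v/\sqrt{1-\rho^2}\big)=(1+o(1))\,\lambda\exp\big(d-(e^{2d}-1)N\rho^2/2\big).
\]
So the mean of $\Prb^*(B\le v)$ tends to $\EE[e^{-\lambda\Lambda}]$.

For the second moment take an independent copy $w'$, and note that $\ip{\theta}{\theta'}\to0$ in probability. Suppose $|\ip{\theta}{r(s)}|$ and $|\ip{\theta'}{r(s)}|$ both exceed $v$. Then $r(s)$ has a component of modulus at least $(\sqrt2-o(1))v$ along $\theta+\theta'$ or along $\theta-\theta'$. This has probability $o(1/p)$. The events $\{B\le v\}$ for $w$ and $w'$ are therefore asymptotically independent, and $\Prb^*(B\le v)\to\EE[e^{-\lambda\Lambda}]$ in probability.

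The limit is strictly decreasing in $\lambda$, so $p\,\pi_N(\hat u)\to\lambda_d$ in probability. By \eqref{eq:cap},
\[
 p\,\pi_N\big(e^{K/N}\hat u\big)\to\lambda_d\,e^{-K(e^{2d}-1)}\quad\text{in probability}.
\]
On the other hand, $p\,\pi_N(\max_s|\ip{x_0}{y(s)}|)$ converges in law to a standard exponential variable. This gives the stated limit.

Finally, $\EE[\Lambda]=1$ and $\Lambda$ is not constant, so Jensen's inequality gives $e^{-\lambda_d}<1-\alpha$. As $d\to\infty$ we have $\Lambda\to0$ in probability, which forces $\lambda_d\to\infty$.

\medskip\noindent(ii) Here constants may depend on the law of the multipliers. Since they are not Rademacher, $\kappa=\EE[g_1^4]>1$. Fix $1<\kappa_1<\kappa_2<\kappa$ and define $t=t_N$ by
\begin{equation}\label{eq:t}
 \log p=\frac{t^2}{2}+\frac{\kappa_1t^4}{4N}+\log t.
\end{equation}
Then $t^4/N\to\infty$ and $t^4/N=O(N^{1/3})$. By \eqref{eq:cap},
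\[
 p\,\pi_N\big(e^{K/N}t/\sqrt N\big)=\exp\big((\kappa_1-1+o(1))\,t^4/(4N)\big)\to\infty.
\]
So $\max_s|\ip{x_0}{y(s)}|>e^{K/N}t/\sqrt N$ with probability tending to one. It suffices to show that $\Prb(\sqrt NB>t)\to0$, since then $\hat u\le t/\sqrt N$ with probability tending to one.

Let $\xi_n=Z_n(1)$ be the observations at one coordinate, with mean $\bar\xi$. Choose $\varepsilon>0$ small and $R$ large, such that
\[
 \EE\big[(g_1\xi_1)^4\one\{|g_1\xi_1|\le R\}\big]>3\kappa-\varepsilon,\qquad\frac{3\kappa-2\varepsilon}{(1+\varepsilon)^2}>3\kappa_2.
\]
We condition on the multipliers. Outside an event of vanishing probability they satisfy $|\sum g_n|\le\sqrt N\log N$, $\sum g_n^2=(1+o(1))N$ and $\sum g_n^4\le2\kappa N$, and the conditional mean of
\[
 T=N^{-1}\sum_n(g_n\xi_n)^4\one\{|g_n\xi_n|\le R\}
\]
exceeds $3\kappa-\varepsilon$. For such multipliers we show that
\[
 A=\frac{\sum_ng_n(\xi_n-\bar\xi)}{\big(\sum_ng_n^2(\xi_n-\bar\xi)^2\big)^{1/2}}
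\]
satisfies $\Prb(|A|>t)=o(1/p)$. A union bound then completes the proof.

We first remove the centring. As $A$ is independent of $\bar\xi$, we may intersect the event with $\{\sqrt N|\bar\xi|\le1\}$ at the cost of a constant factor. Put $U^2=\sum g_n^2\xi_n^2$. The bounds of \citet[Lemma 1]{LMa} for weighted $\chi^2$ sums give
\[
 \Prb(U^2<N/2)\le e^{-cN},\qquad\Prb\big(U^2>(1+\varepsilon)N\big)\le e^{-c\sqrt N}.
\]
Moreover, $|\sum g_n^2\xi_n|\le Ct\sqrt N$ except with probability $e^{-t^2}$. Outside events of probability $o(1/p)$, the squared denominator of $A$ is thus at least $U^2-Ct$, and $U^2\ge N/2$. Then $|A|>t$ implies
\[
 |\Sigma|>t':=t-\frac{Ct^2}{N}-\frac{C\log N}{\sqrt N},\qquad\text{where }\Sigma=\frac{\sum_ng_n\xi_n}{U}.
\]
Note that $t'^2=t^2-o(t^4/N)$.

Given the moduli $|\xi_n|$, the variable $\Sigma$ is a Rademacher sum with weights $a_n=|g_n\xi_n|/U$. Let $\varphi(z)=z^2/2-\log\cosh z\ge0$. Exponential tilting gives
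\begin{equation}\label{eq:tilt}
 \Prb\big(\Sigma>t'\,\big|\,|\xi_1|,\dots,|\xi_N|\big)=\exp\Big(-\frac{t'^2}{2}-\sum_n\varphi(t'a_n)\Big)\,\tilde\EE\big[e^{-t'(\Sigma-t')}\one\{\Sigma>t'\}\big],
\end{equation}
where under $\tilde\EE$ the signs are independent with means $\tanh(t'a_n)$. In particular \eqref{eq:tilt} is always at most $e^{-t'^2/2}$.

By Hoeffding's inequality and the bounds on $U$, we have $N/2\le U^2\le(1+\varepsilon)N$ and $T\ge3\kappa-2\varepsilon$ except with probability $Ce^{-c\sqrt N}$. On this event consider the indices with $|g_n\xi_n|\le R$. They have $a_n\le C/\sqrt N$, so that $t'a_n\to0$. Since $\varphi(z)\sim z^4/12$ at zero, we get $\sum_n\varphi(t'a_n)\ge\kappa_2t^4/(4N)$ for large $N$. The part of $\Sigma$ belonging to these indices has tilted variance at least $c$. By the Berry--Esseen theorem, the tilted law of $\Sigma$ therefore gives mass at most $C/t$ to every interval of length $1/t$. So the last factor in \eqref{eq:tilt} is at most $C/t$. Altogether
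\[
 \Prb(|\Sigma|>t')\le\frac Ct\exp\Big(-\frac{t'^2}{2}-\frac{\kappa_2t^4}{4N}\Big)+C\exp\Big(-\frac{t'^2}{2}-c\sqrt N\Big),
\]
which is $o(1/p)$ by \eqref{eq:t}.\qed

\end{document}
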